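\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\newtheorem{result}{Result}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Up}{\mathrm{U(1)}^\prime}

\title{Lepton-universal $Z^\prime$ models with protected flavor-changing interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The remaining $b\to s\ell^+\ell^-$ anomalies point to a shift of $C_9$ common to electrons and muons. I study whether it can come from a $Z^\prime$ whose flavor violation is fixed by symmetry. For any number of Higgs doublets, and equal charges for the two light quark doublets, I find all Abelian symmetries that determine the $Z^\prime$ couplings in terms of quark masses and the CKM matrix. Besides the Branco-Grimus-Lavoura (BGL) class, exactly one other class has suppressed couplings in the down sector. With the Standard Model fermions alone, a gauged BGL symmetry is never $e$--$\mu$ universal. Neutral light quarks and equal vector couplings to $e$ and $\mu$ instead single out the second class, with charges $3B_3+x(L_e+L_\mu)-(3+2x)L_\tau$. A negative shift of $C_9$ then requires at least three doublets and three right-handed neutrinos, and I construct a renormalizable model with this content. It has no free $Z^\prime$ mixing angle, leaves $R_{K^{(*)}}$ and $C_{10}$ unchanged, and reaches $C_9^{\rm NP}\simeq-0.5$. LEP data imply $|C_9^{\rm NP}|<0.85$ throughout this family.
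\end{abstract}

\section{Introduction}\label{sec:intro}

The experimental picture of $b\to s\ell^+\ell^-$ transitions has changed considerably since the first LHC run. The ratios $R_K$ and $R_{K^*}$ now agree with the Standard Model (SM)~\cite{LHCb}, but the muonic branching fractions and angular distributions still deviate from it. Global fits favor a negative shift of $C_9$ shared by electrons and muons, about $-0.8$ in Ref.~\cite{Greljo}. Underestimated charm loops remain an alternative to new physics (NP)~\cite{AGH}.

A $Z^\prime$ explanation needs small flavor-changing neutral currents (FCNCs) in the down sector. Celis, Fuentes-Mart\'in, Jung and Ser\^odio~\cite{Celis,FM} obtained them by gauging the symmetry of Branco, Grimus and Lavoura (BGL)~\cite{BGL}, which ties them to the Cabibbo-Kobayashi-Maskawa (CKM) matrix. In their two-doublet models anomaly cancellation gives different charges to the three leptons. Anomaly-free two-doublet models were later classified~\cite{Nott} and extended to massive neutrinos~\cite{Ordell,nuBGL}. Models designed for the present data include gauged $3B_3-L$~\cite{Greljo} and the ``Plan B'' symmetry $3B_3-L_e-2L_\mu$~\cite{PlanB,AGH}, where $B_3$ is third-family baryon number. They couple vectorially to leptons and avoid the valence quarks, but their quark rotations are inputs.

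Here I show that these features can be combined with an exact prediction for the flavor structure, and I determine the field content that this requires. The construction closest to mine is that of Crivellin, D'Ambrosio and Heeck~\cite{CDH}, who used a block-triangular down-quark mass matrix and noted that its right-handed rotations are mass suppressed. They set two allowed up-quark Yukawa couplings to zero by hand and diagonalized the mass matrices perturbatively. Below this texture is enforced by symmetry and solved exactly, and it is shown to be the only suppressed alternative to BGL.

Section~\ref{sec:textures} classifies the protected textures. Section~\ref{sec:gauge} imposes anomaly cancellation and builds the lepton-universal model. Its constraints and predictions are derived in Section~\ref{sec:pheno}, and Section~\ref{sec:summary} gives a summary. I work at tree level, with rational charges and vanishing kinetic mixing.

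\section{Beyond the Branco-Grimus-Lavoura model}\label{sec:textures}

Consider any number of Higgs doublets $\Phi_a$, all with non-zero vacuum expectation values (vevs), coupled to quarks through
\begin{equation}
-\mathcal L=\overline{q_L^0}\,\Gamma_a\Phi_a\,d_R^0+\overline{q_L^0}\,\Delta_a\widetilde\Phi_a\,u_R^0+\text{h.c.}\,,\qquad \widetilde\Phi_a=i\sigma_2\Phi_a^*\,.
\end{equation}
The Yukawa matrices are arbitrary except for the zeros imposed by an Abelian symmetry. This symmetry contains the gauged $\Up$ and may have further global or discrete factors. I assume that the first two quark doublets transform identically under it, and that the $\Up$ charges of the doublets are
\begin{equation}\label{eq:Qq}
Q_L^q=\diag(X_q,X_q,X_q+\delta)\,,\qquad\delta\neq0\,.
\end{equation}
Unequal charges for the first two doublets would give Cabibbo-sized couplings in $K$ or $D$ mixing~\cite{Blum}, while $\delta=0$ would give no left-handed FCNC. The right-handed charges $X^f_j$, with $f=u,d$, are arbitrary.

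Fix non-zero, non-degenerate quark masses and a CKM matrix $V$ without zeros. I call a model that can reproduce them \emph{protected} if its $Z^\prime$ coupling matrices in the mass basis take only finitely many values as the Yukawa couplings range over all choices that give these masses and this $V$.

Because of the assumption on the first two doublets, each column of a mass matrix $M_f$ has one of three forms:
\begin{equation}
\text{upper: }(\times,\times,0)^T\,,\qquad \text{lower: }(0,0,\times)^T\,,\qquad\text{full: }(\times,\times,\times)^T\,.
\end{equation}
A non-singular matrix has $p\le1$ lower columns and $s\le2$ upper columns, so there are six textures $(p,s)$. I put the upper columns first and the lower column last.

Write $M_f=U_{fL}D_fU_{fR}^\dagger$, with $D_f$ the diagonal matrix of masses and $V=U_{uL}^\dagger U_{dL}$. With $e_j$ the standard basis vectors, define $n_f=U_{fL}^\dagger e_3$ and $r^f_j=U_{fR}^\dagger e_j$. The charges in the mass basis are
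\begin{equation}\label{eq:nr}
\widetilde Q^f_L=X_q\,\mathbf 1+\delta\,n_fn_f^\dagger\,,\qquad \widetilde Q^f_R=\sum_jX_j^f\,r_j^fr_j^{f\dagger}\,,\qquad n_d=V^\dagger n_u\,.
\end{equation}
Dropping the label $f$, column $j$ of $M$ equals $U_LDr_j$. It is therefore upper when $r_j\perp Dn$, and lower when $r_j\propto D^{-1}n$. Conversely, take any unit vector $n_u$ and any two orthonormal bases $r^u_j$, $r^d_j$ that obey these conditions. Choosing $U_{uL}$ with $U_{uL}^\dagger e_3=n_u$ and $U_{dL}=U_{uL}V$ gives allowed mass matrices with the required masses and mixing. The possible $Z^\prime$ couplings are thus exactly those of Eq.~\eqref{eq:nr} subject to the conditions in Table~\ref{tab:textures}.

\begin{table}[t]
\centering
\begin{tabular}{|c|l|l|}\hline
$(p,s)$ & Conditions & Freedom in the basis $r_j$ at fixed $n$\\\hline
$(1,2)$ & $r_3\propto Dn$ and $r_3\propto D^{-1}n$ & rotations of $r_1,r_2$\\
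$(0,2)$ & $r_3\propto Dn$ & rotations of $r_1,r_2$\\
$(1,0)$ & $r_3\propto D^{-1}n$ & rotations of $r_1,r_2$\\
$(1,1)$ & $r_3\propto D^{-1}n$ and $r_1\perp Dn$ & none, if $n$ is not an eigenvector of $D$\\
$(0,1)$ & $r_1\perp Dn$ & $r_1$ in a complex plane, rotations of $r_2,r_3$\\
$(0,0)$ & none & all rotations\\\hline
\end{tabular}
\caption{\it The six textures of a quark mass matrix. Phases of the $r_j$ are ignored.}\label{tab:textures}
\end{table}

\begin{result}\label{res:class}
A model is protected if and only if, up to the exchange of the up and down sectors, $M_u$ has texture $(1,2)$ with $X_1^u=X_2^u$ and the down sector belongs to one of the following classes.
\begin{itemize}
\item[\rm I.] The three charges $X_j^d$ are equal. This is the BGL class.
\item[\rm II.] $M_d$ has texture $(0,2)$ and $X_1^d=X_2^d\ne X_3^d$.
\item[\rm III.] The $X_j^d$ are not all equal, and $M_d$ has either texture $(1,0)$ with $X_1^d=X_2^d$ or texture $(1,1)$.
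\end{itemize}
\end{result}

To prove this, note that the conditions of the last five textures can be solved for every $n$. If neither sector has texture $(1,2)$, then $n_u$ is unconstrained and $\widetilde Q_L^u$ takes a continuum of values. So let $M_u$ have texture $(1,2)$. Then $D_u^2n_u\propto n_u$, which means that $n_u$ and $r_3^u$ both point along one mass eigenstate $k$. The remaining rotations of $r^u_{1,2}$ vary $\widetilde Q_R^u$ continuously unless $X_1^u=X_2^u$, in which case they leave it fixed.

Now $(n_d)_i\propto V_{ki}^*$ has no zero component. It is not an eigenvector of $D_d$, so $M_d$ cannot have texture $(1,2)$. For $(0,2)$ and $(1,0)$ the matrix $\widetilde Q^d_R$ is fixed precisely when $X_1^d=X_2^d$. For $(1,1)$ it is always fixed, since $D_dn_d$ and $D_d^{-1}n_d$ are linearly independent. For $(0,1)$, the rotations of $r_{2,3}$ require $X^d_2=X^d_3$, and the freedom in $r_1$ then requires $X_1^d=X_2^d$. For $(0,0)$ all three charges must again coincide. This exhausts the cases.

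The transition $b\to s$ requires the FCNCs to be in the down sector, and only $k=t$ avoids a Cabibbo-sized $s$--$d$ coupling. In that case all up-quark couplings are diagonal and
\begin{equation}\label{eq:QL}
(\widetilde Q_L^d)_{ij}=X_q\,\delta_{ij}+\delta\,V_{ti}^*V_{tj}\,.
\end{equation}
In class I this is the only flavor violation of the $Z^\prime$. In class II the mass matrices are
\begin{equation}\label{eq:texII}
M_u=\begin{pmatrix}\times&\times&0\\\times&\times&0\\0&0&\times\end{pmatrix},\qquad
M_d=\begin{pmatrix}\times&\times&\times\\\times&\times&\times\\0&0&\times\end{pmatrix},
\end{equation}
and $r_3^d\propto D_dn_d$ gives the exact expression
\begin{equation}\label{eq:QR}
(\widetilde Q_R^d)_{ij}=X_1^d\,\delta_{ij}+(X_3^d-X_1^d)\,\frac{m_im_j}{\bar m^2}\,V_{ti}^*V_{tj}\,,\qquad \bar m^2=\sum_{l=d,s,b}m_l^2|V_{tl}|^2\simeq m_b^2\,.
\end{equation}
The right-handed currents have the same CKM factors as the left-handed ones, times an additional ratio of masses.

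Class III is predictive but not suppressed. Put $a=X_3^d-X_1^d$ and $b=X_2^d-X_1^d$, so that $b=0$ for texture $(1,0)$. For texture $(1,1)$, $r_2$ is the unit vector orthogonal to $r_3$ in the span of $D_d^{\pm1}n_d$. I use $m_d:m_s:m_b\simeq1:20:1070$, $|V_{td}|\simeq0.0086$ and $|V_{ts}|\simeq0.041$. After removing the phases of $n_d$, one has $r_3\simeq(0.97,0.23,0.10)$ and $r_2\simeq(-0.10,-0.024,0.99)$, so that
\begin{equation}
|(\widetilde Q_R^d)_{ds}|\simeq|0.22\,a+0.002\,b|\,,\qquad|(\widetilde Q_R^d)_{db}|\simeq0.10\,|a-b|\,.
\end{equation}
At least one of these exceeds $\max(|a|,|b|)\,|V_{ti}V_{tj}|$ by an order of magnitude. I therefore keep only classes I and II with $k=t$, and call them \emph{top-protected}.

\section{Gauged symmetry and lepton universality}\label{sec:gauge}

I keep the charged fermions of the SM and allow any number of right-handed singlets $\nu$. Denoting each charge by the name of its field and summing over families, the anomaly conditions are
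\begin{subequations}\label{eq:anom}
\begin{align}
&\textstyle\sum(2q-u-d)=0\,,\qquad\sum(3q+\ell)=0\,,\qquad\sum(q+3\ell-8u-2d-6e)=0\,,\label{eq:lin}\\
&\textstyle\sum(q^2-\ell^2-2u^2+d^2+e^2)=0\,,\label{eq:quad}\\
&\textstyle\sum(6q+2\ell-3u-3d-e)=\sum\nu\,,\qquad\sum(6q^3+2\ell^3-3u^3-3d^3-e^3)=\sum\nu^3\,.\label{eq:cub}
\end{align}
\end{subequations}

Class II does not appear among the anomaly-free two-doublet models, for the following reason. Suppose that $\Up$ alone enforces Eq.~\eqref{eq:texII} with two doublets. The full column fixes their charges to be $h$ and $h+\delta$, with $X_q-X_3^d=h$. The zeros then require
\begin{equation}
X_q-X^d_{1,2}=h+\delta\,,\qquad X^u_{1,2}-X_q=h\,,\qquad X_3^u-X_q=h+2\delta\,,
\end{equation}
and the color anomaly is $\sum(2q-u-d)=2\delta\neq0$. Three doublets are enough. Take third-family hypercharge~\cite{TFHM}, for which $(q,u,d,\ell,e)_3=(1,4,-2,-3,-6)$ and the other fermions are neutral. Doublets of charges $0$, $2$ and $3$ then give exactly Eq.~\eqref{eq:texII}.

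I now turn to lepton universality, beginning with the BGL class.

\begin{result}\label{res:nogo}
With the SM fermions alone, no anomaly-free model of class {\rm I} assigns the same charges to the electron and the muon, whatever the number of doublets.
\end{result}

Suppose that it did. Each of the five fermion species $f$ would have two equal charges. Let $\delta_f$ be the third charge minus these, so that $\delta_q=\delta\ne0$ and $\delta_u\delta_d=0$. Without singlets, the four linear conditions in Eq.~\eqref{eq:anom} force the family averages of the charges to be proportional to hypercharge. Subtracting a multiple of hypercharge preserves Eq.~\eqref{eq:anom}, so the charges can be taken to be $\delta_f(-1,-1,2)/3$. The quadratic and cubic conditions become
\begin{equation}\label{eq:dioph}
\delta_q^2-2\delta_u^2+\delta_d^2-\delta_\ell^2+\delta_e^2=0\,,\qquad 6\delta_q^3-3\delta_u^3-3\delta_d^3+2\delta_\ell^3-\delta_e^3=0\,.
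\end{equation}
Rescale the $\delta_f$ to integers with no common factor. Following Ref.~\cite{Atlas}, I reduce the equations modulo 3 and 9. Modulo 3, the cubic equation gives $\delta_e\equiv-\delta_\ell$, and the quadratic one then gives $\delta_q^2+\delta_u^2+\delta_d^2\equiv0$. One of these squares vanishes and the others are $0$ or $1$ modulo 3, so $\delta_q$, $\delta_u$ and $\delta_d$ are all multiples of 3. The cubic equation now implies $2\delta_\ell^3\equiv\delta_e^3$ modulo 9. Cubes are $0$ or $\pm1$ modulo 9, so $\delta_\ell$ and $\delta_e$ are multiples of 3 as well, a contradiction.

The non-universality found in Refs.~\cite{Celis,FM} is thus not an accident of having two doublets. Singlet fermions evade Result~\ref{res:nogo}. I next impose the two further properties favored by data: vector couplings to $e$ and $\mu$, which leave $C_{10}$ unchanged, and neutral light quarks, which suppress Drell-Yan production. The latter means $X_q=X^u_{1,2}=X^d_{1,2}=0$. From here on I normalize $\delta=1$.

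\begin{result}\label{res:unique}
Consider an anomaly-free top-protected model, with any number of doublets and singlet fermions, in which the light quarks are neutral and $e$ and $\mu$ have the same vector-like charge $x\ne0$. Then:
\begin{itemize}
\item[\rm(a)] it belongs to class {\rm II}, and its symmetry acts on the SM fermions as
\begin{equation}\label{eq:X}
X=3B_3+x\,(L_e+L_\mu)-(3+2x)\,L_\tau\,;
\end{equation}
\item[\rm(b)] it has at least three doublets and a symmetry in addition to $\Up$;
\item[\rm(c)] if $x>0$, it has at least three singlet fermions.
\end{itemize}
\end{result}

For (a), allow for the moment different vector-like charges $x_e$ and $x_\mu$. The solution of Eq.~\eqref{eq:lin} has one further parameter $h$:
\begin{equation}
u_3=1+h\,,\qquad d_3=1-h\,,\qquad\ell_3=-3-x_e-x_\mu\,,\qquad e_3=\ell_3-h\,.
\end{equation}
The quarks contribute $-6h-h^2$ to Eq.~\eqref{eq:quad} and the leptons contribute $h^2-2h\ell_3$. Hence
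\begin{equation}\label{eq:h}
h\,(x_e+x_\mu)=0\,.
\end{equation}
Class I has $d_3=0$, that is $h=1$, and so gives \emph{opposite} charges to $e$ and $\mu$. For $x_e=x_\mu\neq0$ one needs $h=0$, which is class II with Eq.~\eqref{eq:X}. These charges belong to the family written down in Ref.~\cite{PlanB}. There $u_3=d_3$ was a choice, whereas here it is forced.

For (b), Eq.~\eqref{eq:texII} requires the couplings $\bar q_1\widetilde\Phi u_1$, $\bar q_3\Phi^{\prime}d_3$ and $\bar q_1\Phi^{\prime\prime}d_3$, where $\Phi$ and $\Phi^\prime$ have $\Up$ charge $0$ and $\Phi^{\prime\prime}$ has charge $-1$. It also requires $\bar q_3\widetilde\Phi^{\prime\prime}u_1$ to be absent. This last operator is $\Up$ invariant, so another symmetry must forbid it. With only two doublets $\Phi=\Phi^\prime$, and the operator has the same Abelian quantum numbers as
\begin{equation}
(\bar q_1\widetilde\Phi u_1)\,(\bar q_3\Phi d_3)\,(\bar q_1\Phi^{\prime\prime}d_3)^\dagger\,.
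\end{equation}
No Abelian symmetry can then forbid it.

For (c), suppose there are at most two singlets, with charges $\nu_1$ and $\nu_2$, a missing singlet being counted as neutral. Eq.~\eqref{eq:cub} gives
\begin{equation}
\nu_1+\nu_2=-3\,,\qquad\nu_1^3+\nu_2^3=2x^3-(3+2x)^3=-27-6x(x+3)^2\,,
\end{equation}
so that $\nu_1\nu_2=-\frac23x(x+3)^2$. With $\xi=1+2x/3$ and $\eta=(\nu_1-\nu_2)/3$, this is the elliptic curve
\begin{equation}\label{eq:curve}
E:\quad\eta^2=\xi^3+\xi^2-\xi\,.
\end{equation}
Its rank $r$ follows from the standard descent by 2-isogeny~\cite{ST}. The isogenous curve is $E^\prime:\eta^2=\xi(\xi^2-2\xi+5)$, and $2^r=|A||A^\prime|/4$. Here $A$ and $A^\prime$ are the groups of square classes of $\xi$ at rational points, and they consist of divisors of $-1$ and of $5$, respectively. Since $\xi\ge0$ on $E^\prime$, each has at most two elements, and therefore $r=0$.

The discriminant of $E$ is $80$, so its torsion group injects into $E(\mathbb F_3)$, which has six points. The rational points are thus the point at infinity, $(0,0)$, $(1,\pm1)$ and $(-1,\pm1)$. They give $x=-3/2$, $0$ and $-3$, none of which is positive. This completes the proof. As shown in Section~\ref{sec:pheno}, $x>0$ is the sign required by the data.

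Both lower bounds are attained. Take three right-handed neutrinos with charges $(x,x,-3-2x)$. The symmetry is then vector-like and Eq.~\eqref{eq:anom} holds. Take doublets $\Phi_u$, $\Phi_d$, $\Phi_b$ with charges $0$, $0$, $-1$. Impose a softly broken $Z_2$ of the usual type~\cite{GW}, under which only $\Phi_u$, $u_R$ and $\nu_R$ are odd. For $x>0$ the most general doublet Yukawa couplings are
\begin{equation}\label{eq:Yuk}
-\mathcal L=\overline{q_L^0}\,\Delta\widetilde\Phi_uu_R^0+\overline{q_L^0}\,(\Gamma_d\Phi_d+\Gamma_b\Phi_b)\,d_R^0+\overline{\ell_L^0}\,\Pi\,\Phi_de_R^0+\overline{\ell_L^0}\,\Sigma\,\widetilde\Phi_u\nu_R^0+\text{h.c.}\,,
\end{equation}
with
\begin{equation}
\Delta,\ \Gamma_d,\ \Pi,\ \Sigma=\begin{pmatrix}\times&\times&0\\\times&\times&0\\0&0&\times\end{pmatrix},\qquad\Gamma_b=\begin{pmatrix}0&0&\times\\0&0&\times\\0&0&0\end{pmatrix}.
\end{equation}
This is Eq.~\eqref{eq:texII}, so Eqs.~\eqref{eq:QL} and~\eqref{eq:QR} hold exactly. Up quarks and charged leptons each couple to one doublet and have block-diagonal mass matrices. They have no FCNCs, either through the $Z^\prime$ or through the scalars.

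The scalar FCNCs of the down quarks are also fixed. In the mass basis, the part of $M_d$ generated by $\Phi_b$ is $N=(\mathbf 1-n_dn_d^\dagger)D_d\,r^d_3r_3^{d\dagger}$, or
\begin{equation}\label{eq:N}
N_{ij}=\left(\frac{m_i^2}{\bar m^2}-1\right)V_{ti}^*V_{tj}\,m_j\,.
\end{equation}
The Yukawa matrices of $\Phi_b$ and $\Phi_d$ are $\sqrt2N/v_b$ and $\sqrt2(D_d-N)/v_d$. Eq.~\eqref{eq:N} applies equally to the two-doublet texture found at the start of this section, if its symmetry is global. It is therefore an example of CKM-determined scalar couplings other than BGL, a possibility left open in Ref.~\cite{FS}.

It remains to break the symmetry and generate neutrino masses, which I do for $x=1$. Add $Z_2$-even scalar singlets $S_1$, $S_2$, $S_4$ of charges $1$, $2$, $4$. The existence of a suitable vacuum is shown by the potential
\begin{align}
\mathcal V={}&\mu_u^2\,|\Phi_u-t\,\Phi_d|^2+\mu_b^2\,|\Phi_b-\kappa_bS_1^*\Phi_d|^2+\mu_2^2\,|S_2-\kappa_2S_1^2|^2+\mu_4^2\,|S_4-\kappa_4S_2^2|^2\nonumber\\
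&+\lambda\,(|\Phi_d|^2-v_d^2/2)^2+\lambda_S\,(|S_1|^2-w^2/2)^2\,,
\end{align}
with positive $\mu_i^2$, $\lambda$ and $\lambda_S$. It is renormalizable, and breaks $Z_2$ only through the mass term $\Phi_u^\dagger\Phi_d$. It is non-negative and vanishes on a single gauge orbit, which preserves electric charge and on which all six fields have vevs.

Each square lifts an independent set of directions. The only massless scalars are hence the four absorbed by $W^\pm$, $Z$ and $Z^\prime$, and the minimum survives small changes of all allowed couplings. The vev $v_b$ is adjustable through $\kappa_b$. For $v_b$ of a few GeV, $\Gamma_b$ is perturbative and the effects of $Z$--$Z^\prime$ mixing, of relative size $v_b^2/v^2$ with $v=246$~GeV, are negligible.

The singlets $S_2$ and $S_4$ fill every entry of the Majorana mass matrix $M_R$ except the $(3,3)$ one. The Dirac mass $m_D$ is block diagonal. The seesaw matrix $m_\nu=-m_DM_R^{-1}m_D^T$ is therefore arbitrary apart from $(m_\nu^{-1})_{\tau\tau}=0$, one of the vanishing-minor textures of Ref.~\cite{LC}. The Majorana phases can satisfy this condition whenever the three numbers $|U_{\tau i}|^2/m_i$ form a triangle, $U$ being the lepton mixing matrix. For example, take
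\begin{equation}
(s_{12}^2,s_{13}^2,s_{23}^2)=(0.31,0.022,0.5)\,,\quad\delta_{\rm CP}=-\pi/2\,,\quad m_i=(4,9.5,50.3)\ \text{meV}\,.
\end{equation}
The three numbers are $41$, $37$ and $10$~eV$^{-1}$, so realistic masses and mixing are obtained.

\section{Constraints and predictions}\label{sec:pheno}

I take the $Z^\prime$ to be heavy and neglect the exchange of the additional scalars. Low-energy effects then depend only on $x$ and $z\equiv g^{\prime2}/M_{Z^\prime}^2$, where $g^\prime$ is the gauge coupling. The Wilson coefficients are defined by
\begin{equation}
\mathcal H_{\rm eff}=-\frac{G_F}{\sqrt2}\frac\alpha\pi V_{tb}V_{ts}^*\,(\bar s\gamma_\mu P_Lb)\left[C_9^\ell\,\bar\ell\gamma^\mu\ell+C_{10}^\ell\,\bar\ell\gamma^\mu\gamma_5\ell\right],
\end{equation}
with primed coefficients for $P_L\to P_R$. In any top-protected model, and in the absence of $Z$--$Z^\prime$ mixing, Eq.~\eqref{eq:QL} gives
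\begin{equation}\label{eq:C9}
C_9^{{\rm NP}\ell}=-K\,z\,X_\ell^V\,,\qquad K=\frac{2\pi v^2}{\alpha}\simeq50.6\ \text{TeV}^2\,.
\end{equation}
Here $X_\ell^V$ is the average of the left- and right-handed charges, and $\alpha=1/133$.

The CKM factors have cancelled, so the sign of the shift is a prediction. A negative shift needs $x>0$. In particular, $3B_3-L$ and $3B_3-L_e-2L_\mu$ give the wrong sign once their flavor structure is protected.

The second condition in Eq.~\eqref{eq:lin} reads $3=-9X_q-\ell_1-\ell_2-\ell_3$. Inserting it in Eq.~\eqref{eq:C9} expresses the flavor-changing coefficient through flavor-conserving ones:
\begin{equation}\label{eq:sum}
C_9^{{\rm NP}e}=\frac K3\,\big(9\,c_u+c_e+c_\mu+c_\tau\big)\,,\qquad c_f\equiv z\,X_e^VX_{f_L}\,.
\end{equation}
The $c_f$ are contact interactions of electrons, probed in Drell-Yan production and in $e^+e^-$ collisions. This sum rule does not depend on the scalars or on the singlet fermions.

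For the model of Section~\ref{sec:gauge}, Eqs.~\eqref{eq:QL} and~\eqref{eq:QR} give
\begin{equation}\label{eq:pred}
C_9^{{\rm NP}e}=C_9^{{\rm NP}\mu}=-Kxz\,,\quad C_9^{{\rm NP}\tau}=K(3+2x)z\,,\quad C_9^{\prime\,\ell}=\frac{m_sm_b}{\bar m^2}\,C_9^{{\rm NP}\ell}\,,
\end{equation}
and no contribution to $C_{10}^{(\prime)}$. Thus $R_K$, $R_{K^*}$ and $B_s\to\mu^+\mu^-$ are SM-like. The same $C_9^{\rm NP}$ appears in $b\to d\ell^+\ell^-$, when normalized to $V_{tb}V_{td}^*$.

The first important constraint is meson mixing. For $Z^\prime$ couplings $\lambda_{L,R}$ to $\bar sb$, Eq.~(3.14) of Ref.~\cite{DKLR} gives
\begin{equation}
\frac{\Delta M_s}{\Delta M_s^{\rm SM}}\simeq\left|1+200\left(\frac{5\ \text{TeV}}{M_{Z^\prime}}\right)^2\left(\lambda_L^2+\lambda_R^2-9\lambda_L\lambda_R\right)\right|.
\end{equation}
Eq.~\eqref{eq:QR} fixes $\lambda_R/\lambda_L\simeq+m_s/m_b\simeq0.019$, which reduces the effect by $17\%$. For $B_d$ mixing the normalized left-handed term is the same and the right-handed term is negligible. Therefore
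\begin{equation}\label{eq:mix}
\frac{\Delta M_s}{\Delta M_s^{\rm SM}}-1\simeq7.0\ \text{TeV}^2\,z\,,\qquad\frac{\Delta M_d}{\Delta M_d^{\rm SM}}-1\simeq8.4\ \text{TeV}^2\,z\,.
\end{equation}
The largest admissible relative shift $\rho$ of $\Delta M_d$ depends on $|V_{cb}|$ and on hadronic inputs, so I keep it as a parameter. The prediction $\Delta M_d^{\rm SM}=(1.05^{+0.04}_{-0.07})\,\Delta M_d^{\rm exp}$ of Ref.~\cite{DKLR} corresponds to $\rho\simeq10\%$ at $2\sigma$.

The second constraint comes from LEP. The $Z^\prime$ generates
\begin{equation}
\mathcal L=+x(3+2x)\,z\,(\bar e\gamma_\mu e)(\bar\tau\gamma^\mu\tau)\,.
\end{equation}
Writing the coefficient as $4\pi/\Lambda^2$, the combined limit on this vector-vector interaction is $\Lambda>15.8$~TeV at $95\%$ CL~\cite{LEP}. The $ee$ and $\mu\mu$ channels have similar limits, but their coefficient $x^2z$ is less than half as large. The two constraints read
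\begin{equation}
x(3+2x)\,z\le z_\tau\equiv\frac{4\pi}{\Lambda^2}\simeq0.050\ \text{TeV}^{-2}\,,\qquad z\le z_B\equiv\frac{\rho}{8.4\ \text{TeV}^2}\,.
\end{equation}
They imply $|C_9^{\rm NP}|\le K\min\{xz_B,\ z_\tau/(3+2x)\}$. The first entry grows with $x$ and the second decreases, so the maximum is at their crossing:
\begin{equation}\label{eq:bound}
|C_9^{\rm NP}|\le\frac K4\left(\sqrt{9z_B^2+8z_\tau z_B}-3z_B\right)<\frac{Kz_\tau}{3}\simeq0.85\,.
\end{equation}
By Result~\ref{res:unique}, this bound covers every top-protected model with neutral light quarks, universal vector couplings to $e$ and $\mu$, and a negative shift. It is the best bound that these two constraints imply. Values are listed in Table~\ref{tab:bound}. According to Eq.~\eqref{eq:sum}, a larger universal shift requires a coupling to valence quarks.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
$\rho$ & $5\%$ & $10\%$ & $20\%$ & no limit\\\hline
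optimal $x$ & $1.44$ & $0.89$ & $0.52$ & $\to0$\\
most negative $C_9^{\rm NP}$ & $-0.43$ & $-0.53$ & $-0.63$ & $-0.85$\\\hline
\end{tabular}
\caption{\it Largest universal shift allowed by LEP and $B_d$ mixing, from Eq.~\eqref{eq:bound}.}\label{tab:bound}
\end{table}

The model with $x=1$, that is $X=3B_3+L_e+L_\mu-5L_\tau$, is close to optimal. For $M_{Z^\prime}/g^\prime=10$~TeV it gives
\begin{equation}
C_9^{{\rm NP}e}=C_9^{{\rm NP}\mu}=-0.51\,,\qquad C_9^{{\rm NP}\tau}=+2.5\,.
\end{equation}
At this point $\Delta M_s$ and $\Delta M_d$ increase by $7\%$ and $8\%$, and the $\tau$-pair coefficient lies just below the LEP limit. A modest improvement in either measurement would test it. At the LHC the $Z^\prime$ is produced mainly in $b\bar b$ fusion and decays 25 times more often to $\tau$ pairs than to muon pairs.

The large $\tau$ charge makes $g^\prime$ run quickly. The one-loop coefficient is $\beta_0=\frac23\cdot120+\frac13\cdot23$, where the two terms count Weyl fermions and complex scalars. The Landau pole lies at $M_{Z^\prime}\exp[8\pi^2/(\beta_0g^{\prime2})]$. This is about $7\times10^7$~GeV for $M_{Z^\prime}=3$~TeV and $g^\prime=0.3$, well below the scales reached in Refs.~\cite{Celis,FM}. I have not performed a global fit or a recast of the LHC searches, which would be needed to delimit the allowed range of $M_{Z^\prime}$.

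\section{Summary}\label{sec:summary}

I have classified, for any number of Higgs doublets and equal charges for the two light quark doublets, the Abelian symmetries that fix the flavor structure of a $Z^\prime$ in terms of quark masses and the CKM matrix. Two classes have suppressed FCNCs in the down sector: the BGL class and the block-triangular class of Eq.~\eqref{eq:texII}. With SM fermions only, the BGL class cannot be $e$--$\mu$ universal. With any number of singlets, it gives opposite charges to $e$ and $\mu$ if these are vector-like and the light quarks are neutral.

The second class contains a unique one-parameter family with neutral light quarks and universal vector couplings. For the observed sign of the anomaly it needs three doublets and three right-handed neutrinos, and this content suffices for a renormalizable model with realistic fermion masses and mixing. The model predicts SM-like $R_{K^{(*)}}$ and $B_s\to\mu^+\mu^-$, equal shifts of $C_9$ in $b\to s$ and $b\to d$, and a correlated signal in $e^+e^-\to\tau^+\tau^-$. It reaches $C_9^{\rm NP}\simeq-0.5$, which is a large part of the shift preferred by the fits but not all of it. By Eq.~\eqref{eq:bound}, no member of the family can reach $C_9^{\rm NP}=-1$.

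\end{document}
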